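\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\co{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cs{\mathcal{S}}
\def\x{\mathfrak{X}}
\def\XB{\overline{\mathcal{X}}}
\def\SB{\overline{\mathcal{S}}}
\def\gr{\mathrm{Gr}}
\def\spz{\mathtt{sp}}
\def\DI{\Diamond}
\def\uh{\underline{h}}
\def\uO{\underline{\Omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Hodge adjacency via truncated de Rham complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Acu\~na and Kerr that fibers over adjacent strata of a flat projective family are in weak polarized relation when the more special one is $k$-Du Bois. The only Hodge theory required is the classical theory of Deligne, Du Bois, Schmid and Steenbrink. The argument does not need the local complete intersection hypothesis of the original.
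\end{abstract}

\maketitle

This note concerns a theorem of Acu\~na and Kerr \cite[Thm.~7]{AK} which restricts how the singular fibers of a flat projective family can specialize to one another. Let $X_0$ and $X_1$ be very general fibers over strata $\Sigma_0\subset\overline{\Sigma}_1$ of the discriminant locus. If $X_0$ is $k$-Du Bois, and a local complete intersection (lci) when $k>0$, the theorem asserts the \emph{weak polarized relation}
\begin{equation}\label{eI}
H^r(X_1)\preceq H^r(X_0)\quad\text{mod }F^{k+1}\qquad(\forall r).
\end{equation}
That is, for $p\leq k$ the Hodge--Deligne numbers $h^{p,q}$ of the two sides are those of the limits of one variation of Hodge structure on $(\Delta^*)^2$, taken along an axis and at the origin.

The proof in \cite{AK} has two substantial steps. The first shows that, for a smoothing of a $k$-Du Bois fiber, the specialization map $\spz\colon H^r(X_0)\to H^r_{\lim}$ is an isomorphism mod $F^{k+1}$. It uses Chen's inversion of adjunction \cite{Ch}, several results of Friedman and Laza \cite{FL} on $k$-rational and $k$-Du Bois singularities, and the local invariant cycle theorem. Park \cite[Thm.~11.1]{Pa} has another proof of this step, by mixed Hodge modules. The second step shows that $X_1$ is again $k$-Du Bois, so that the first applies to it too. This rests on deformation theorems of Musta\c t\u a--Popa \cite{MP} and Kov\'acs--Schwede \cite{KS}.

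None of these results is used below. For the first step (Theorem \ref{Tdisk}), we map the constant sheaf to the relative de Rham complex truncated above degree $k$. A class killed by $\spz$ then gives a section of a vector bundle which vanishes away from $0$, and this forces the class into $F^{k+1}$. The second step is bypassed (Proposition \ref{Pbidisk}). Classes from $X_0$ span the extended Hodge bundle mod $F^{k+1}$ at the origin of a bi-disk, hence also nearby, and a dimension count then handles $X_1$ with no information about its singularities. The vector bundle is constructed from scratch in \S\ref{S1}, by the method of Du Bois and Jarraud \cite{DJ}, and \eqref{eI} is deduced in \S\ref{S2} as Theorem \ref{Tmain}.

The lci hypothesis never enters. In particular, Theorem \ref{Tdisk} proves the statement proposed by Kerr and Laza and recorded as \cite[Conj.~1]{AK}.

\section{Truncated de Rham cohomology}\label{S1}

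Throughout, a \emph{family} is a flat projective morphism, sheaves are taken in the analytic topology, and cohomology has complex coefficients. Disks are shrunk whenever convenient. We fix $k\geq 0$, and write
\[\Omega^{\leq k}:=[\co\to\Omega^1\to\cdots\to\Omega^k]\]
for the truncated complex of (absolute or relative) K\"ahler differentials.

Let $X$ be a projective scheme and $\epsilon\colon Y_{\bullet}\to X_{\mathrm{red}}$ a hyperresolution. Pullback of forms gives a filtered morphism $\phi\colon\Omega_X^{\bullet}\to\uO_X^{\bullet}:=R\epsilon_*\Omega^{\bullet}_{Y_{\bullet}}$. As in \cite{AK,FL}, we call $X$ \emph{$k$-Du Bois} if $\gr_F^p\phi$ is a quasi-isomorphism for $0\leq p\leq k$.\footnote{Outside the lci setting this is often called \emph{strict} $k$-Du Bois; see \cite[\S1]{Ni} for non-lci examples with $k>0$. We make no claim about the weaker variants discussed there.} Smooth varieties have this property.

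By Du Bois's theorem (\cite{DB}, \cite[\S7.3]{PS}), the composite $\CC_X\to\Omega^{\bullet}_X\to\uO^{\bullet}_X$ is a quasi-isomorphism, and the spectral sequence of $(\uO_X^{\bullet},F)$ degenerates at $E_1$ and gives the Hodge filtration on $H^r(X)$. So $\HH^r(X,\uO_X^{\bullet}/F^{k+1})=H^r(X)/F^{k+1}$, and the projection onto this quotient factors as
\begin{equation}\label{eDB}
H^r(X)\to\HH^r(X,\Omega_X^{\leq k})\to H^r(X)/F^{k+1}.
\end{equation}
The second arrow is an isomorphism when $X$ is $k$-Du Bois. We put $d^r(X):=\dim H^r(X)/F^{k+1}$.

Now let $\pi\colon\x\to\Delta$ be a family over a disk with coordinate $t$. In this section all of its fibers may be singular.

\begin{lem}\label{Ltors}
If $X_0$ is $k$-Du Bois, then multiplication by $t$ is injective on $\Omega^p_{\x/\Delta}$ for $p\leq k$.
\end{lem}

\begin{proof}
Write $X=X_0$. We first recall why $\Omega^p_X$ is torsion-free (cf.~\cite{HJ}). By hypothesis, pullback to the manifold $Y_0$ is injective on local sections of $\Omega_X^p$; in particular $X$ is reduced. Suppose that a local section vanishes on the smooth locus of $X$. It then pulls back to zero on a resolution $\tilde{X}$ of $X$, and so on a resolution $Z$ of $(Y_0\times_X\tilde{X})_{\mathrm{red}}$. The map $Z\to Y_0$ is surjective, and is a submersion over a dense open set. So the section pulls back to zero on $Y_0$, and is zero.

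Next let $x\in X$, and let $M\subset\Omega^p_{\x/\Delta,x}$ be the submodule of germs killed by a power of $t$. Near a smooth point of $X$, the map $\pi$ is smooth and $\Omega^p_{\x/\Delta}$ has no $t$-torsion. So the image of any $\omega\in M$ in $\Omega^p_{\x/\Delta}/t\,\Omega^p_{\x/\Delta}=\Omega^p_X$ vanishes on the smooth locus, and is therefore zero. Thus $\omega=t\omega'$, and necessarily $\omega'\in M$. We get $M=tM$, and $M=0$ by Nakayama's lemma.
\end{proof}

The differential of $\Omega^{\leq k}_{\x/\Delta}$ is $\co_{\Delta}$-linear, and the sheaves $R^q\pi_*\Omega^p_{\x/\Delta}$ are coherent. Hence
\[\cE^r:=R^r\pi_*\Omega^{\leq k}_{\x/\Delta}\]
is a coherent $\co_{\Delta}$-module. For each $a\in\Delta$, the map $\CC_{\x}\to\Omega^{\leq k}_{\x/\Delta}$ and restriction to $X_a$ give
\begin{equation}\label{eKey}
H^r(X_a)=(R^r\pi_*\CC)_a\longrightarrow\cE^r_a/(t-a)\cE^r_a\overset{e_a}{\longrightarrow}H^r(X_a)/F^{k+1}.
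\end{equation}
By \eqref{eDB}, the composite is the projection. So \emph{$e_a$ is surjective, whatever the singularities of $X_a$}.

\begin{prop}\label{Pfree}
If $X_0$ is $k$-Du Bois, then $\cE^r$ is free near $0$ and $e_0$ is an isomorphism. Moreover $d^r(X_a)\leq d^r(X_0)$ for all small $a$, with equality if $X_a$ is smooth.
\end{prop}

\begin{proof}
By Lemma \ref{Ltors}, the sequence $0\to\Omega^{\leq k}_{\x/\Delta}\overset{t}{\to}\Omega^{\leq k}_{\x/\Delta}\to\Omega^{\leq k}_{X_0}\to 0$ is exact. In the long exact sequence of stalks at $0$, the maps $\cE_0^r\to\HH^r(X_0,\Omega^{\leq k}_{X_0})=H^r(X_0)/F^{k+1}$ are surjective for every $r$, as we just saw. So it breaks into short exact sequences
\[0\to\cE^r_0\overset{t}{\to}\cE^r_0\to H^r(X_0)/F^{k+1}\to 0.\]
Thus $e_0$ is an isomorphism, and $\cE^r$ is torsion-free at $0$, hence free of rank $d^r(X_0)$ near $0$. Surjectivity of $e_a$ now gives the inequality. If $X_a$ is smooth, then $e_a$ is an isomorphism by the same argument applied at $a$.
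\end{proof}

\begin{rem}
Local freeness statements of this kind are known, and we have given a proof because it is so short over a disk. The idea of deducing base change from the surjectivity in \eqref{eKey} is due to Du Bois and Jarraud \cite{DJ,DB} for $k=0$. It was carried over to lci $k$-Du Bois fibers in \cite[Thm.~1.2]{FL}, where flatness of $\Omega^p_{\x/\Delta}$ comes from depth estimates and a codimension bound of \cite{MP}. Ning \cite[\S8]{Ni} has proved flatness and local freeness for algebraic families over any base, without the lci hypothesis. A torsion argument close to Lemma \ref{Ltors}, for absolute differentials, appears in \cite[\S2]{Ni}.
\end{rem}

\section{Proving the relation \eqref{eI}}\label{S2}

Let $\pi\colon\x\to\Delta^m$ be a family which is smooth over $(\Delta^*)^m$, and let $\cH$ be the variation of Hodge structure (VHS) on the $r^{\text{th}}$ cohomology of its fibers there. We shall need three classical facts.

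\begin{enumerate}[label=(\Alph*),leftmargin=0.9cm]
\item The monodromies $T_j$ of $\cH$ become unipotent after a base change $t_j\mapsto t_j^{\ell}$. Assume this has been made, and put $N_j=\log T_j$. The \emph{canonical extension} $\cH_e$ is the bundle on $\Delta^m$ framed by the sections $\exp\bigl(-\sum_j\frac{\log t_j}{2\pi i}N_j\bigr)v$, where $v$ runs over a basis of multivalued flat sections. The Hodge bundles extend to subbundles $\cF_e^p\subset\cH_e$. For $m=1$, the fiber of $(\cH_e,\cF_e^{\bullet})$ at $0$, with the monodromy weight filtration, is a mixed Hodge structure (MHS), denoted $H^r_{\lim}$. See \cite[(4.5), (4.12), (6.16)]{Sd}.

\item Each $\xi\in H^r(X_0)=(R^r\pi_*\CC)_0$ is the germ of a section $\tilde{\xi}$ of $R^r\pi_*\CC$. Over $(\Delta^*)^m$ this is a flat section killed by the $N_j$, so it extends to a section of $\cH_e$ which is constant in the above frame. For $m=1$ its value at $0$ is $\spz(\xi)$, and $\spz\colon H^r(X_0)\to H^r_{\lim}$ is a morphism of MHS (\cite{St1}, \cite[Thm.~11.29]{PS}).\footnote{This is usually stated for semistable degenerations. In general, the special fiber $X_0'$ of a semistable reduction maps to $X_0$, and $\spz$ is the composite $H^r(X_0)\to H^r(X_0')\to H^r_{\lim}$.}

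\item A morphism of MHS respects the Deligne bigradings $H=\bigoplus H^{p,q}$, for which $F^{k+1}=\bigoplus_{p>k}H^{p,q}$ (\cite{De}, \cite[\S3.1]{PS}). So it is strict for $F$, and it is an isomorphism mod $F^{k+1}$ exactly when it is an isomorphism on every $H^{p,q}$ with $p\leq k$.
\end{enumerate}

\subsection{Degenerations over a disk}

We begin with $m=1$. The total space may be singular.

\begin{thm}\label{Tdisk}
Let $\x\to\Delta$ be a family, smooth over $\Delta^*$, with $X_0$ $k$-Du Bois. Then $\spz\colon H^r(X_0)\to H^r_{\lim}$ is an isomorphism mod $F^{k+1}$ for every $r$.
\end{thm}

\begin{proof}
Suppose that $\spz(\xi)=0$. By (B), $\tilde{\xi}$ vanishes on $\Delta^*$, and hence so does its image under $R^r\pi_*\CC\to\cE^r$. Since $\cE^r$ is free (Proposition \ref{Pfree}), this image vanishes at $0$ too. By \eqref{eKey}, that means $\xi\in F^{k+1}$. Strictness now gives
\[\spz^{-1}(F^{k+1}H^r_{\lim})=F^{k+1}H^r(X_0)+\ker(\spz)=F^{k+1}H^r(X_0),\]
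so $\spz$ is injective mod $F^{k+1}$. Finally, for small $a\neq 0$ we have $\dim H^r_{\lim}/F^{k+1}=d^r(X_a)=d^r(X_0)$, by (A) and Proposition \ref{Pfree}.
\end{proof}

\begin{rem}
The remaining assertions of \cite[Conj.~1, Thm.~3]{AK} follow formally, though we shall not need them. For $p\leq k$, the space $(H^r_{\lim})^{p,q}$ lies in the image of $\spz$, so the monodromy (before any base change) is the identity on it. Now $N$ is injective on $(H^r_{\lim})^{p,q}$ if $p+q>r$, and maps $(H^r_{\lim})^{p+1,q+1}$ onto it if $p+q<r$. For $p<k$ both maps are zero, and so $(H^r_{\lim})^{p,q}=0$ unless $p+q=r$.
\end{rem}

\begin{rem}
For $k=0$, Theorem \ref{Tdisk} goes back to Steenbrink \cite{St2}; see also \cite[Thm.~9.3]{KL}. Park's version of the lci case \cite{Pa} allows $k$-rational singularities on the general fiber, which we do not treat.

The plan of getting injectivity from local freeness and then counting dimensions is that of \cite{AK}. There one starts from an element of $\gr_F^pH^r(X_0)$, and must extend it to a section of $R^{r-p}\pi_*\Omega^p_{\x/\Delta}$ vanishing on $\Delta^*$. This extension problem is what calls for inversion of adjunction and the invariant cycle theorem. It disappears when one starts from an element of $H^r(X_0)$ itself, which extends for topological reasons.
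\end{rem}

\subsection{Degenerations over a bi-disk}

Let $\cH$ be a polarizable VHS of weight $r$ with unipotent monodromies on $(\Delta^*)^2$, with coordinates $(s,t)$. Write $H_{\lim}(s)$ for the limit MHS of its restriction to $\{s\}\times\Delta^*$, where $s\neq 0$, and $H'_{\lim}$ for that of its restriction to the diagonal. The formula for the frame in (A) shows that $\cH_e$ restricts to the canonical extension on each of these disks. So as filtered vector spaces, $H_{\lim}(s)$ and $H'_{\lim}$ are the fibers of $(\cH_e,\cF_e^{\bullet})$ at $(s,0)$ and $(0,0)$.

\begin{defn}[{\cite{KPR}, \cite[Def.~6, Rem.~8]{AK}}]\label{Dpol}
Fix Hodge numbers $\uh$ in weight $r$. The \emph{polarized relation} $\DI_1\preceq\DI_0$ holds between two arrays of integers if $\DI_1^{p,q}=h^{p,q}(H_{\lim}(s))$ and $\DI_0^{p,q}=h^{p,q}(H'_{\lim})$ for some such $\cH$ with Hodge numbers $\uh$. For two MHS, we write $H_1\preceq H_0$ mod $F^{k+1}$ if there are $\DI_1\preceq\DI_0$ with $h^{p,q}(H_i)=\DI_i^{p,q}$ for $i=0,1$, all $p\leq k$ and all $q$.
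\end{defn}

In the next statement, only the central fiber is assumed to have mild singularities.

\begin{prop}\label{Pbidisk}
Let $\pi\colon\x\to\Delta^2$ be a family, smooth over $(\Delta^*)^2$, whose $r^{\text{th}}$ cohomology $\cH$ has unipotent monodromies. If $X_{0,0}$ is $k$-Du Bois, then for small $s\neq 0$ both specialization maps
\[\spz'\colon H^r(X_{0,0})\to H'_{\lim}\qquad\text{and}\qquad\spz_s\colon H^r(X_{s,0})\to H_{\lim}(s)\]
are isomorphisms mod $F^{k+1}$. Hence $H^r(X_{s,0})\preceq H^r(X_{0,0})$ mod $F^{k+1}$.
\end{prop}

\begin{proof}
For $\spz'$, apply Theorem \ref{Tdisk} to the diagonal. In particular, the vector bundle $\mathcal{Q}:=\cH_e/\cF_e^{k+1}$ has rank $d^r(X_{0,0})$.

Spread out a basis of $H^r(X_{0,0})$ to sections $\tilde{\xi}_i$ of $R^r\pi_*\CC$ near the origin. By (B) these give holomorphic sections of $\mathcal{Q}$. They span its fiber $H'_{\lim}/F^{k+1}$ at the origin, and therefore also its fiber $H_{\lim}(s)/F^{k+1}$ at $(s,0)$ for small $s\neq 0$. But the value of $\tilde{\xi}_i$ at $(s,0)$ is the image under $\spz_s$ of its germ in $(R^r\pi_*\CC)_{(s,0)}=H^r(X_{s,0})$. So
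\[\spz_s\colon H^r(X_{s,0})/F^{k+1}\to H_{\lim}(s)/F^{k+1}\]
is surjective. Its target has dimension $d^r(X_{0,0})$. Its source has dimension at most $d^r(X_{0,0})$, by Proposition \ref{Pfree} applied to the family over the axis $\Delta\times\{0\}$. So it is an isomorphism. The last assertion follows from (C) and Definition \ref{Dpol}.
\end{proof}

\begin{rem}
This argument takes the place of the appeal to \cite{MP} and \cite{KS} in \cite{AK}. Deformation invariance of the $k$-Du Bois property is now also known beyond the lci case, by a theorem of Ning \cite[\S6]{Ni} whose proof goes through an injectivity theorem for the duals of the Du Bois complexes.
\end{rem}

\subsection{Degenerations over a general base}

Finally, let $\overline{\pi}\colon\XB\to\SB$ be a family over a possibly singular algebraic variety, smooth outside a nowhere dense closed subvariety $\Sigma$. Let $\Sigma_1\subset\Sigma$ be irreducible and locally closed, for instance an equisingular stratum, and let $\sigma_0\in\overline{\Sigma}_1$. Passing to a component which contains $\Sigma_1$, we take $\SB$ irreducible. For $\uh$ we take the Hodge numbers of $H^r$ of a smooth fiber.

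The Hodge--Deligne numbers of the fibers are constant over a dense Zariski open subset $\Sigma_1^{\circ}\subset\Sigma_1$.\footnote{By generic smoothness, a hyperresolution of $\overline{\pi}^{-1}(\Sigma_1)$ is smooth over a dense open subset of $\Sigma_1$, and there the cohomology of the fibers is a variation of MHS.} These are the numbers of a very general fiber over $\Sigma_1$. All that is left is to find a holomorphic map $\rho\colon\Delta^2\to\SB$ with
\begin{equation}\label{eRho}
\rho(0,0)=\sigma_0,\qquad\rho(\Delta^*\times\{0\})\subset\Sigma_1^{\circ},\qquad\rho((\Delta^*)^2)\cap\Sigma=\emptyset.
\end{equation}

Choose a resolution $\beta\colon\hat{\cs}\to\SB$ for which $\beta^{-1}(\Sigma)$ is a normal crossing divisor. As $\beta$ is proper and surjective, some point $\hat{\sigma}$ over $\sigma_0$ lies in the closure of $\beta^{-1}(\Sigma_1^{\circ})$. By curve selection, there is a holomorphic arc $\gamma\colon\Delta\to\hat{\cs}$ with $\gamma(0)=\hat{\sigma}$ and $\gamma(\Delta^*)\subset\beta^{-1}(\Sigma_1^{\circ})$. Take coordinates $z_1,\ldots,z_n$ centered at $\hat{\sigma}$ in which $\beta^{-1}(\Sigma)\subset\{z_1\cdots z_n=0\}$, write $\gamma=(\gamma_1,\ldots,\gamma_n)$, and define $\mu=(\mu_1,\ldots,\mu_n)$ by
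\[\mu_j(s,t):=\begin{cases}\gamma_j(s)&\text{if }\gamma_j\not\equiv 0,\\ t&\text{if }\gamma_j\equiv 0.\end{cases}\]
Then $\mu(s,0)=\gamma(s)$, and after shrinking, no $\mu_j$ has a zero on $(\Delta^*)^2$. So $\rho:=\beta\circ\mu$ satisfies \eqref{eRho}. We have arrived at the main result.

\begin{thm}\label{Tmain}
Let $\XB\to\SB$ and $\Sigma_1$ be as above, and let $X_1$ be a fiber over $\Sigma_1^{\circ}$. If the fiber $X_0$ over a point $\sigma_0\in\overline{\Sigma}_1$ is $k$-Du Bois, then
\[H^r(X_1)\preceq H^r(X_0)\quad\textup{mod }F^{k+1}\qquad(\forall r).\]
\end{thm}

\begin{proof}
Pull the family back along $(s,t)\mapsto\rho(s^{\ell},t^{\ell})$, with $\ell$ chosen to make the monodromies unipotent. By \eqref{eRho}, the result is a family over $\Delta^2$, smooth over $(\Delta^*)^2$, with $X_{0,0}=X_0$. For $s\neq 0$, the fiber $X_{s,0}$ has the same Hodge--Deligne numbers as $X_1$. Now apply Proposition \ref{Pbidisk}.
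\end{proof}

Taking $\sigma_0$ to be a very general point of a stratum $\Sigma_0\subset\overline{\Sigma}_1$ gives \cite[Thm.~7]{AK}, for every $k$ and with no lci hypothesis.

\end{document}
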